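\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[marginratio=1:1]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}

\title{Floer-theoretic localization by wrapping around the fixed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Large's localization theorem, which identifies the $\Z/2$-equivariant Lagrangian Floer cohomology of an exact symplectic manifold, after inverting the equivariant parameter, with the polarization-twisted Floer cohomology of the fixed set. A large rotation of the normal directions achieves equivariant transversality, and exhibits a truncation of the twisted complex inside an ordinary Floer complex. No gluing theorem beyond Floer's is needed. We then deduce the rank inequalities for double covers of three-manifolds.
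\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background.}
Let $\tilde M$ be an exact symplectic manifold, convex at infinity, with a symplectic involution $\iota$ whose fixed set $M$ has positive codimension. The codimension may vary between components. Let $\tilde L_0,\tilde L_1$ be invariant exact Lagrangians, either compact or conical and disjoint at infinity, and put $L_i=\tilde L_i\cap M$. The normal bundle $E$ of $M$ and the normal bundles $F_i$ of $L_i\subset\tilde L_i$ form the \emph{polarization data} $\mathfrak p=(E,F_0,F_1)$. All complexes are ungraded and over $\F$, and $h$ denotes the equivariant parameter.

When $\mathfrak p$ is stably trivial, Seidel and Smith \cite{SS} related the equivariant Floer cohomology of $(\tilde L_0,\tilde L_1)$ to $HF(L_0,L_1)$. Large \cite{L} removed this hypothesis by replacing $HF(L_0,L_1)$ with an $\F[h,h^{-1}]$-module $HF_{tw}(L_0,L_1;\mathfrak p)$, whose differential counts holomorphic strips in $M$ together with holomorphic sections of $E$. Our purpose is to give a simpler proof of his results.

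\begin{theorem}[Large]\label{main}
There is a homomorphism of $\F[h]$-modules
\[HF_{\Z/2}(\tilde L_0,\tilde L_1)\to HF_{tw}(L_0,L_1;\mathfrak p)\]
which becomes an isomorphism when $h$ is inverted. Moreover,
\[\dim_{\F}HF(\tilde L_0,\tilde L_1)\ge\rank_{\F[h,h^{-1}]}HF_{tw}(L_0,L_1;\mathfrak p).\]
\end{theorem}

As in \cite{L}, the source is a module over the polynomial ring, whose completion is the Seidel--Smith group. We compute it with the usual algebraic Borel complex.

\subsection{Wrapping.}
The proof in \cite{L} blows up the path space along its fixed set, following Kronheimer and Mrowka \cite{KM}. It requires compactness and gluing theorems for twisted trajectories and for mixtures of twisted and ordinary ones, including an obstructed case. The inequality further requires K\"unneth theorems and a comparison with the Borel construction.

We instead perturb the ordinary Floer equation. Near each $x\in L_0\cap L_1$ we rotate the fibres of $E$ at a speed which drops from a large number $n_x$ on the zero section to $0$ at a small radius. This has two effects.
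\begin{enumerate}
\item If $n_x$ grows quickly with the action of $x$, all strips in $M$ become regular in $\tilde M$. We obtain a finite Floer complex $C$ on which $\iota$ acts strictly.
\item Each generator of the twisted complex with eigenvalue in $(0,n_x)$ becomes a pair of chords. Strips ending at chords of large eigenvalue stay near $M$, where they differ from twisted trajectories only by a scalar factor.
\end{enumerate}
So a truncation of the twisted complex is a subcomplex of $C$, and $\iota$ acts freely on the remaining generators. The theorem then follows by the algebra of classical Smith theory. We use no result of \cite{L} in the proof; even the fact that the twisted differential squares to zero is obtained along the way.

Several ingredients have predecessors. Modifying a Morse function in the normal directions at fixed critical points is a known route to equivariant transversality in finite dimensions; see Bao--Lawson \cite{BL}. The closest Floer-theoretic work is that of Bao--Lawson--Mak \cite{BLM}, for actions of odd prime order with stably trivial normal data. They adjoin to each fixed generator the Morse complex of a sphere of normal eigenvectors, and prove compactness and gluing theorems for the resulting cascades. Our chords play the role of their spheres. Other extensions of localization, under different hypotheses, appear in \cite{AHM,BSWX}. The estimate in Lemma \ref{convex} goes back to Agmon--Nirenberg \cite{AN} and is also central to \cite{L}. Studying strips in a bundle by projection to the base is familiar from \cite{BK,AK}, and our scalar factor is a global form of the Carleman similarity principle.

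\subsection{Double covers of three-manifolds.}
Following Large's idea of comparing $\tilde M$ with $M\times M$, we also recover his applications, which extend work of Hendricks \cite{H} and Lipshitz--Treumann \cite{LT}.

\begin{theorem}[Large]\label{covers}
Let $Y$ be a closed oriented three-manifold.
\begin{enumerate}
\item If $\tilde Y\to Y$ is a double cover which lifts to a $\Z$-fold cover, then $2\dim\widehat{HF}(\tilde Y)\ge\dim\widehat{HF}(Y)$.
\item If $\tilde Y\to Y$ is the branched double cover determined by a Seifert surface for a knot $\mathsf K$, then $\dim\widehat{HFK}(\tilde Y,\mathsf K)\ge\dim\widehat{HFK}(Y,\mathsf K)$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper.}
Section \ref{algebra} contains the algebra, and Section \ref{twisted} recalls the twisted equations. Section \ref{equivariant} constructs the perturbation and deduces Theorem \ref{main} from two propositions, which are proved in Section \ref{analysis}. Section \ref{applications} proves Theorem \ref{covers}.

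\section{Algebraic preliminaries}\label{algebra}

For a complex $A$ over $\F[\Z/2]$, give $A[h]$ the differential $D=d+h(1+\iota)$, and put
\[\hat H(A)=H(A[h])[h^{-1}].\]
The functor $\hat H$ takes short exact sequences to exact triangles and commutes with increasing unions.

\begin{lemma}\label{vanish}
We have $\hat H(A)=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ has a finite filtration whose quotients are free modules with zero differential;
\item[(b)] $A$ is $\Z$-graded, bounded and acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) holds because $\ker(1+\iota)=\operatorname{im}(1+\iota)$ on a free module. In case (b), the filtration of $A[h]$ by powers of $h$ is finite in each total degree and has acyclic quotients.
\end{proof}

If $A$ is free, write $A_{\F}=A/(1+\iota)A$. We let $h$ act on $H(A_{\F})$ by the connecting map of
\begin{equation}\label{transfer}
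0\to A_{\F}\xrightarrow{1+\iota}A\to A_{\F}\to0.
\end{equation}

\begin{lemma}\label{free}
If $A$ is free and acyclic, then $H(A_{\F})\cong\hat H(A)$ as $\F[h]$-modules.
\end{lemma}

\begin{proof}
The leading coefficient of a cocycle in $A[h]$ has the form $(1+\iota)y$. If the degree $j$ in $h$ is positive, adding $D(h^{j-1}y)$ lowers it. The same reduction applies to a primitive of a constant polynomial. Hence $1+\iota:A_{\F}\to A[h]$ is a quasi-isomorphism. If $dz=(1+\iota)y$, then $Dz=(1+\iota)y+h(1+\iota)z$, so the two actions of $h$ agree. Finally, the connecting map of \eqref{transfer} is invertible because $A$ is acyclic.
\end{proof}

\section{Polarization-twisted Floer theory}\label{twisted}

\subsection{Conventions.}
We use convexity in the following form. There are an invariant compatible almost complex structure $J^\infty$ and an invariant, proper, weakly plurisubharmonic function $\varrho\ge0$ on $\tilde M$, with $d\varrho\circ J^\infty$ vanishing on each $\tilde L_i$. On a Liouville manifold, take a convex function of the radial coordinate which vanishes on a large compact set. All almost complex structures agree with $J^\infty$ outside a compact set. By the maximum principle, strips stay in any sublevel set of $\varrho$ which contains their limits and all perturbations.

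After an equivariant isotopy, $\tilde L_0$ and $\tilde L_1$ are transverse. We average the primitives, so that the action $\mathcal A$ is invariant. Write $Z=\R\times[0,1]$, with coordinates $(s,t)$, and $\bar\partial=\partial_s+i\partial_t$. A \emph{strip} is a finite energy solution on $Z$ of the Floer equation under discussion. Lagrangian boundary conditions are always understood, and $\|\cdot\|$ is the $L^2$ norm in $t$ for fixed $s$. The action decreases with $s$, and differentials take the positive limit of a strip to the negative limit.

\subsection{The twisted complex.}
We recall the definition from \cite[\S3.2]{L}. Choose a regular family $J_t$ on $M$, a compatible complex structure $I$ on $E$, and Hermitian connections $\nabla=(\nabla^t)_{t\in[0,1]}$ such that $F_i$ is parallel for $\nabla^i$. We arrange that over disjoint closed balls $O_x$ about the points $x\in L_0\cap L_1$, the triple $(E,I,\nabla)$ is the trivial bundle $\C^k$, with
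\[F_0=\R^k,\qquad F_1=\bigoplus_j e^{-i\theta_j}\R,\qquad 0<\theta_1<\dots<\theta_k<\pi.\]
The operator $A_x=i\,d/dt$ on paths from $F_0$ to $F_1$ then has simple spectrum $\bigcup_j(\theta_j+\pi\Z)$. Its unit eigenfunctions $e$ are $\pm e^{-i\lambda t}$ times a coordinate vector, so $|e(t)|=1$ for all $t$. Write $\lambda(e)$ for the eigenvalue.

A \emph{twisted solution} is a strip $u$ in $M$, from $x_-$ to $x_+$ say, with a nonzero section $\psi$ of $u^*E$ which grows at most exponentially, has boundary values in $F_0,F_1$, and satisfies
\[\bar\nabla\psi:=\nabla_s\psi+I\nabla_t\psi=0.\]
The zeros of $\psi$ are isolated. On each end the equation is $\partial_s\psi+A_{x_\pm}\psi=0$. Expansion in eigenfunctions gives $\psi\sim c_\pm e^{-\lambda_\pm s}e_\pm$, where $c_\pm>0$ and $\lambda_\pm=\lambda(e_\pm)$. We call $(x_\pm,e_\pm)$ the limits of the solution.

The linearized equations have the form
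\[\mathcal D(\xi,\vartheta)=(D_u\xi,\ \bar\nabla\vartheta+\Theta(\xi)\psi),\]
where $\Theta(\xi)$ is a complex-linear curvature term. For numbers $b_\pm$ outside the spectra, let $\ind(u;b_-,b_+)$ be the index of $D_u\oplus\bar\nabla$ from $W^{1,2}$ to $L^2$, where sections of $E$ are multiplied by $e^{b_\pm s}$ on the ends before taking norms. It increases by one when $b_-$ increases, or $b_+$ decreases, through an eigenvalue.

Let $\delta>0$ be small. The data are \emph{regular} if $\mathcal D$ is surjective at every twisted solution, for the weights $(\lambda_-+\delta,\lambda_+-\delta)$. This does not depend on $\delta$. A solution is \emph{rigid} if this operator has index two, or equivalently if
\begin{equation}\label{rigid}
\ind(u;\lambda_--\delta,\lambda_+-\delta)=1.
\end{equation}

\begin{lemma}
A generic $\nabla$ is regular.
\end{lemma}

\begin{proof}
For constant $u$ we have $\lambda_-\ge\lambda_+$, and surjectivity follows by expansion in eigenfunctions. A nonconstant $u$ leaves the balls $O_x$. Outside them it has an open set of regular points, in the sense of \cite{FHS}, at which $\psi\ne0$. Varying $\nabla$ by a skew-Hermitian one-form $a$ changes $\bar\nabla\psi$ by $(a(\partial_su)+Ia(\partial_tu))\psi$, which is arbitrary at such a point. So if $(\zeta,\eta)$ annihilates the image of the universal linearization, then $\eta$ vanishes on an open set. By unique continuation $\eta=0$, and then $\zeta=0$ since $J_t$ is regular. Now apply the Sard--Smale theorem.
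\end{proof}

Fix any regular data. Let $T$ be the vector space with basis all pairs $(x,e)$, with the free action $\iota(x,e)=(x,-e)$. Define $d_T(x_+,e_+)$ to be the sum of the negative limits of the rigid solutions with positive limit $(x_+,e_+)$, counted modulo translation and positive rescaling of $\psi$. We shall prove in \S\ref{proof} that this sum is finite and that $d_T^2=0$.

\begin{definition}
$HF_{tw}(L_0,L_1;\mathfrak p)=H(T_{\F})$, with $h$ acting as in \eqref{transfer}.
\end{definition}

If one eigenfunction is chosen from each pair $\pm e$, then $h$ counts the rigid solutions which change sign, as in \cite{L}. Two properties of $d_T$ are immediate. First, a rigid solution over a constant $u$ is equivalent to $e^{-\lambda_-s}e_-+e^{-\lambda_+s}e_+$, with $\lambda_+<\lambda_-$ consecutive eigenvalues. Thus
\begin{equation}\label{leading}
d_T(x,e)=(1+\iota)(x,e')+(\text{terms over points of higher action}),
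\end{equation}
where $e'$ belongs to the next eigenvalue above $\lambda(e)$. Second, multiplication by $e^{-\pi(s+it)}$ preserves the equation, the boundary conditions and the index. So $d_T$ is \emph{periodic}: it commutes with a bijection of the basis which raises every eigenvalue by $\pi$.

\subsection{Two estimates.}

\begin{lemma}\label{convex}
For each compact $B\subset M$ and each $\mathcal E>0$ there is a constant $K_0$ with the following property. Let $u:[0,\infty)\times[0,1]\to B$ be $J_t$-holomorphic, of energy at most $\mathcal E$. Let $\psi\neq0$ solve $\nabla_s\psi\pm I\nabla_t\psi=0$, for either sign, and put $\ell(s)=\log\|\psi(s)\|$. Then
\[\ell'(s_2)\ge\ell'(s_1)-K_0\qquad\text{for }1\le s_1\le s_2.\]
\end{lemma}

\begin{proof}
The operator $A=\pm I\nabla_t$ is symmetric on sections with boundary values in $F_i$. This includes $\nabla_s\psi$, since $F_i$ is parallel. Let $\Omega$ be the curvature of the pulled-back connection on $Z$. Differentiating $\ell'=-\langle A\psi,\psi\rangle/\|\psi\|^2$ and applying Cauchy--Schwarz gives
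\[\ell''=2\frac{\|A\psi\|^2}{\|\psi\|^2}-2\frac{\langle A\psi,\psi\rangle^2}{\|\psi\|^4}\mp\frac{\langle I\Omega\psi,\psi\rangle}{\|\psi\|^2}\ge-\max_t|\Omega|.\]
Exactness excludes bubbling, so $du$, and hence $\Omega$, is uniformly bounded on $s\ge1$. Moreover $\Omega(s,\cdot)=0$ if the path $u(s,\cdot)$ lies in some $O_x$. Every other path in $B$ from $L_0$ to $L_1$ has length at least some $c>0$. The remaining values of $s$ therefore have measure at most $\mathcal E/c^2$.
\end{proof}

\begin{lemma}\label{band}
There is a constant $K_1$ such that $\ind(u;b_-,b_+)=1$ implies $|b_--b_+|<K_1$.
\end{lemma}

\begin{proof}
By exactness and Gromov compactness, $\ind(u;0,0)$ is bounded over all strips. Each half-open interval of length $\pi$ contains $k\geq1$ eigenvalues. Hence $\ind(u;b_-,b_+)-k(b_--b_+)/\pi$ is bounded.
\end{proof}

\section{Equivariant cohomology}\label{equivariant}

\subsection{Floer data.}
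Consider Floer's equation
\begin{equation}\label{floer}
\partial_sw+\tilde J_t(\partial_tw-X(w))=0
\end{equation}
in $\tilde M$, with $\tilde J_t$ tame and $X$ a compactly supported vector field. A \emph{chord} is a time-one trajectory of $X$ from $\tilde L_0$ to $\tilde L_1$. It is convenient to allow the analogue of a pseudo-gradient. We call $(\tilde J,X)$ a \emph{Floer datum} if its chords are nondegenerate and there is a Hamiltonian $H$ such that $X=X_H$ near each chord and
\begin{equation}\label{lyapunov}
\frac{d}{ds}\mathcal A_H(w(s,\cdot))\le-\frac12\|\partial_sw\|^2
\end{equation}
along all solutions. The construction of Floer cohomology \cite{F,FHS} uses that $X$ is Hamiltonian only near the chords and in bounding the energy, and \eqref{lyapunov} supplies that bound. This includes continuation maps, where the bounded interval on which the data vary adds a bounded error. So a regular datum defines a finite complex $C$, filtered by $\mathcal A_H$, which computes $HF(\tilde L_0,\tilde L_1)$.

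If the datum is both regular and invariant, then $\iota$ acts on $C$, and we put
\[HF_{\Z/2}(\tilde L_0,\tilde L_1)=H(C[h],\,d+h(1+\iota)).\]
The completion $C[[h]]$ is the Borel complex of \cite{SS} for the constant family of data. The usual invariance argument \cite{SS,HLS} also works before completion. Indeed, the coefficient of $h^j$ in a continuation map counts solutions of index $-j$, for a family of homotopies parametrized by a $j$-cell of $S^\infty$. Choose all these homotopies in a relatively compact set of perturbations of one invariant homotopy. Gromov compactness then bounds the index, so only finitely many coefficients are nonzero. The same holds for the chain homotopies. Thus $HF_{\Z/2}$ is independent of the datum, and invariant under equivariant Hamiltonian isotopies.

\subsection{Wrapping around the fixed set.}
Choose $R$ such that $\{\varrho<R\}$ contains $\tilde L_0\cap\tilde L_1$, the balls $O_x$, and the region where $J_t\ne J^\infty$. All strips in $M$ lie in the interior of $B=M\cap\{\varrho\le R+1\}$.

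Identify a neighbourhood of $B$ equivariantly with a neighbourhood of the zero section in $E$, so that $\tilde L_i$ corresponds to $F_i$. For this, use the exponential map of an invariant connection for which both $\tilde L_i$ are totally geodesic. We may assume that the symplectic form is the product form on $O_x\times\C^k$ near the zero section. This follows from Moser's argument with the fibrewise radial primitive, which is invariant and vanishes on $F_i$.

The connection $\nabla^t$ defines an almost complex structure $J_t\oplus I$ on $E$, which is tame near the zero section. Fix a small closed disc bundle
\[U=\{(p,v):p\in B,\ |v|\le r_0\}\subset\tilde M\]
on which it is tame. Extend it from $U$ to an invariant tame $\tilde J_t$ which restricts to $J_t$ on $M$ and equals $J^\infty$ outside a sublevel set $\tilde B$ of $\varrho$. We take $U$ and $\tilde L_0\cap\tilde L_1$ to lie in the interior of $\tilde B$.

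We now choose constants, in the following order.
\begin{enumerate}
\item Let $\mathcal E_0=1+2(\max\mathcal A-\min\mathcal A)$, the extrema being over $\tilde L_0\cap\tilde L_1$. Choose $\mathcal E\geq\mathcal E_0$ such that a map to $U$ of energy at most $\mathcal E_0$ projects to a map to $B$ of energy at most $\mathcal E$. Take $K_0$ from Lemma \ref{convex}, and fix $K>\max(K_0,K_1,\pi)$.
\item Choose positive integers $m_x$ for $x\in L_0\cap L_1$, with $m_x>m_y$ whenever $\mathcal A(x)>\mathcal A(y)$.
\item Choose a large $N$, specified in \S\ref{confinement}, and put
\[n_x=N+Km_x,\qquad W_x=(N-Km_x,\ N+Km_x)\subset(0,\infty).\]
We require that $n_x$ is not an eigenvalue of $A_x$.
\end{enumerate}
We call $W_x$ the \emph{window} at $x$. If there is a nonconstant strip in $M$ from $x_-$ to $x_+$, then
\begin{equation}\label{nested}
n_{x_-}\ge n_{x_+}+K,\qquad W_{x_+}+[-K,K]\subset W_{x_-}.
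\end{equation}

Let $n\ge0$ be a smooth function on $M$, supported in the interiors of the $O_x$ and equal to $n_x$ near $x$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, with $\chi'<0$ in between. For $0<\eps<r_0$ put
\[f(p,v)=n(p)\chi(|v|/\eps),\qquad X(p,v)=-f(p,v)\,Iv.\]
This vertical vector field is invariant, and extends by zero to $\tilde M$. For $w=(u,\phi)$ in $U$, equation \eqref{floer} reads
\begin{equation}\label{model}
\partial_su+J_t\partial_tu=0,\qquad\bar\nabla\phi=f(u,\phi)\phi.
\end{equation}
These equations make sense on all of $E$.

The flow of $X$ preserves $p$ and $|v|$. So a chord in $U$ lies over some $x\in L_0\cap L_1$ and satisfies $A_xv=fv$ with $f$ constant. The chords are therefore:
\begin{itemize}
\item the non-invariant points of $\tilde L_0\cap\tilde L_1$, which lie outside $U$;
\item the invariant points $x\in L_0\cap L_1$;
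\item for each $(x,e)$ with $0<\lambda(e)<n_x$, the chord $c(x,e)=(x,re)$, where $n_x\chi(r/\eps)=\lambda(e)$.
\end{itemize}

\begin{proposition}\label{regular}
For small $\eps$, and after a generic small invariant perturbation of $\tilde J$ which vanishes on $U\cup M$ and outside $\tilde B$, the pair $(\tilde J,X)$ is a regular invariant Floer datum.
\end{proposition}

Let $C$ be its Floer complex. Let $S\subset C$ be spanned by the invariant points $x$ and the \emph{window chords}, meaning the $c(x,e)$ with $\lambda(e)\in W_x$. Let $e_x$ be a unit eigenfunction for the first eigenvalue above $n_x$. Define an equivariant injection
\[\Phi:S\to T,\qquad\Phi(c(x,e))=(x,e),\qquad\Phi(x)=(1+\iota)(x,e_x).\]

\begin{proposition}\label{comparison}
Take $N$ large, and then $\eps$ and the perturbation small. For every window chord $c=c(x,e)$, the sum $d_T(x,e)$ is finite, and
\[dc\in S,\qquad\Phi(dc)=d_T\Phi(c).\]
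If $\lambda(e)$ is the largest eigenvalue in $W_x$, then $dc$ is $x$ plus a sum of window chords. Otherwise $dc$ is a sum of window chords.
\end{proposition}

\subsection{Proof of Theorem \ref{main}.}\label{proof}
Suppose $\lambda(e)\in(N-\pi,N]$. As $K>\pi$, this eigenvalue lies in $W_x$ and is not the largest there. Applying Proposition \ref{comparison} twice gives $d_T^2(x,e)=\Phi(d^2c(x,e))=0$. By periodicity, $d_T$ is well defined and squares to zero on all of $T$.

Each invariant point has the form $x=dc+z$, with $c$ a window chord and $z$ a sum of window chords. Hence $dx=dz\in S$, and
\[d_T\Phi(x)=d_T^2\Phi(c)+d_T\Phi(z)=\Phi(dz)=\Phi(dx).\]
So we have inclusions of $\F[\Z/2]$-complexes
\[C\hookleftarrow S\xrightarrow{\ \Phi\ }T.\]
We claim that both induce isomorphisms on $\hat H$. The involution permutes the generators of $C/S$ freely, so the action filtration and Lemma \ref{vanish}(a) give $\hat H(C/S)=0$.

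Next filter $T$ by $m_x$, and write $V=\F[\Z/2]$. By \eqref{leading}, each $x$ contributes to the associated graded complex the exact sequence
\[\cdots\xrightarrow{1+\iota}V\xrightarrow{1+\iota}V\xrightarrow{1+\iota}\cdots.\]
In particular $T$ is acyclic. The contribution of $x$ to $T/\Phi(S)$ is the direct sum of the parts below and above the window,
\[(\cdots\to V\to V)\ \oplus\ (\F\to V\to V\to\cdots).\]
The first is an increasing union of complexes as in Lemma \ref{vanish}(a). The second is the union of the exact complexes $\F\to V\to\dots\to V\to\F$, to which Lemma \ref{vanish}(b) applies. Thus $\hat H(T/\Phi(S))=0$, proving the claim. With Lemma \ref{free}, we obtain the localization map
\[H(C[h])\to\hat H(C)\cong\hat H(S)\cong\hat H(T)\cong HF_{tw}(L_0,L_1;\mathfrak p),\]
whose first arrow just inverts $h$. Finally, the rank of $d+h(1+\iota)$ over $\F(h)$ is at least the rank of its specialization $d$. Hence $\rank H(C[h])\le\dim H(C)$. \qed

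\begin{remark}
The chain model for $HF_{\Z/2}$ in \cite{L} is different from ours. Although we do not need it, here is the translation. A cut-off of the Hamiltonian $-\frac12n(p)|v|^2$ has a vector field with the same linearization along $M$ as $X$. Use its flow to move $\tilde L_1$, and its linearized flow to transport $\nabla$. The first case in \S\ref{transversality} then applies, and yields a regular invariant datum with $X=0$. For such data, \cite[\S9.2]{L} gives an explicit chain map from $C[h]$ to the blown-up model, which is a quasi-isomorphism on each quotient of the finite action filtration. So the two $\F[h]$-modules agree.
\end{remark}

\section{Analytical aspects}\label{analysis}

\subsection{Scalar equations.}
We use two elementary facts about functions on $Z$.

\begin{lemma}\label{factor}
For real $\sigma\in L^\infty(Z)$, put $\sigma_0(s)=\int_0^1\sigma\,dt$. The equation $\bar\partial g=\sigma$ has a continuous solution
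\[g_\sigma=\int_0^s\sigma_0+P\sigma,\]
real on $\partial Z$, where $P$ is linear, commutes with translations, and satisfies:
\begin{enumerate}
\item $\sup|P\sigma|\le c\|\sigma\|_{L^\infty}$ for a universal constant $c$;
\item if a bounded sequence $\sigma_\nu$ converges weak-$*$ to $\sigma$, then $g_{\sigma_\nu}\to g_\sigma$ locally uniformly;
\item if $\sigma$ tends uniformly to a constant at an end of $Z$, then $P\sigma\to0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\sigma$ evenly to the cylinder $\R\times\R/2\Z$, and let $P$ be convolution with
\[G(s,t)=\tfrac14\left(\coth\tfrac{\pi}{2}(s+it)-\operatorname{sgn}s\right).\]
The first term is a fundamental solution of $\bar\partial$, so $\bar\partial P\sigma=\sigma-\sigma_0$. The symmetry $G(s,-t)=\overline{G(s,t)}$ gives the boundary condition. The remaining assertions hold because $G$ is integrable, with integral zero.
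\end{proof}

By elliptic regularity, $g_\sigma$ is smooth wherever $\sigma$ is. If $(u,\phi)$ is a strip solving \eqref{model} with $\phi\ne0$, then
\begin{equation}\label{gauge}
\psi=e^{-g_\sigma}\phi,\qquad\sigma=f(u,\phi),
\end{equation}
defines a twisted solution $(u,\psi)$. By (3), if $(u,\phi)$ has limit $c(x,e)$ at an end, then $(u,\psi)$ has limit $(x,e)$ there.

\begin{lemma}\label{scalar}
Let $\gamma:Z\to\C$ be smooth, real on $\partial Z$, and tend uniformly to zero at both ends. Suppose $\bar\partial\gamma=q\re\gamma$, where the real function $q$ does not change sign. Then $\gamma=0$.
\end{lemma}

\begin{proof}
Write $\gamma=\alpha+i\beta$, so that $\alpha_s-\beta_t=q\alpha$ and $\beta_s+\alpha_t=0$. Then
\[\frac{d}{ds}\,\frac12\int_0^1(\alpha^2-\beta^2)\,dt=\int_0^1\left(q\alpha^2+(\alpha\beta)_t\right)dt=\int_0^1q\alpha^2\,dt.\]
A monotone function with both limits zero vanishes, so $q\alpha=0$. Thus $\gamma$ is holomorphic. The maximum principle gives $\beta=0$, and so $\gamma=0$.
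\end{proof}

\subsection{Energy and index.}\label{energy}
Put $H(p,v)=n(p)\int_{|v|}^\infty\chi(r/\eps)\,r\,dr$. Since the symplectic form is a product on the support of $H$, we have $X_H=X+X'$, where $X'$ is the horizontal part. It has size $O(\eps^2)$ and is supported in the compact set $Q=\{(p,v)\in U:p\in\operatorname{supp}dn\}$, which meets no chord.

Paths from $\tilde L_0$ to $\tilde L_1$ which meet $Q$ have length at least some $c>0$, independent of $\eps$. Also $X=O(\eps)$. So for small $\eps$, a solution of \eqref{floer} has $\|\partial_sw\|\ge c/2$ whenever $w(s,\cdot)$ meets $Q$. In the identity
\[\frac{d}{ds}\mathcal A_H(w(s,\cdot))=-\|\partial_sw\|^2+\int_0^1\omega(\partial_sw,X')\,dt,\]
the last term is therefore $O(\eps^2)\|\partial_sw\|^2$. This proves \eqref{lyapunov}. The actions of the chords are within $O(\eps^2)$ of values of $\mathcal A$ on $\tilde L_0\cap\tilde L_1$, so every strip has energy at most $\mathcal E_0$ once $\eps$ is small. These estimates are uniform under small perturbations of $\tilde J$.

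The normal asymptotic operator at an invariant point is $A_x-n_x$, which is invertible. At $c(x,e)$ it is $A_x-\lambda(e)+q\Pi$, where $\Pi$ is the pointwise projection to $\R e(t)$, and the constant $q$ is positive because $\chi'<0$. This operator is invertible for every $q>0$. Indeed, by simplicity of the spectrum, an element of its kernel has the form $(\alpha+i\beta)e$. It satisfies $\alpha'=0$, $\beta'=q\alpha$ and $\beta(0)=\beta(1)=0$, so it vanishes. Thus $(\tilde J,X)$ is a Floer datum.

For small $q>0$, the eigenvalue of $A_x-\lambda(e)+q\Pi$ nearest zero is $q+O(q^2)$. So this operator is homotopic to $A_x-\lambda(e)+\delta$ through invertible self-adjoint operators. The linearization of \eqref{model} is triangular. It follows that a strip $w=(u,\phi)$ has index
\begin{equation}\label{index}
\ind(w)=\ind(u;b_-,b_+),\qquad b_\pm=\begin{cases}\lambda(e)-\delta&\text{if the limit is }c(x,e),\\ n_x&\text{if the limit is }x.\end{cases}
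\end{equation}

\subsection{Transversality.}\label{transversality}
We now prove Proposition \ref{regular}. Stationary strips are regular by nondegeneracy. The others are of three kinds.

\emph{Case I: strips $u$ contained in $M$.} The linearization is $D_u\oplus(\bar\nabla-\sigma)$ with $\sigma=n(u)$, and $D_u$ is surjective. Suppose $\eta\neq0$ lies in the cokernel of the second summand. It decays at both ends, has boundary values in $F_i$, and satisfies $-\nabla_s\eta+I\nabla_t\eta=\sigma\eta$. Hence $\eta'=e^{\overline{g_\sigma}}\eta$ solves $\nabla_s\eta'-I\nabla_t\eta'=0$.

For $\ell=\log\|\eta'\|$, we have $\ell(s)-n_{x_\pm}s\to-\infty$ as $s\to\pm\infty$. So there are $s_1<s_2$ with $\ell'(s_1)>n_{x_-}$ and $\ell'(s_2)<n_{x_+}$. Lemma \ref{convex} gives $n_{x_+}>n_{x_-}-K_0$, contradicting \eqref{nested}.

\emph{Case II: strips $(u,\phi)$ contained in $U$, with $\phi\ne0$.} Let $\sigma$ and $\psi$ be as in \eqref{gauge}. The linearization is
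\begin{equation}\label{linear}
(\xi,\vartheta)\mapsto\left(D_u\xi,\ \bar\nabla\vartheta-\sigma\vartheta+\Theta(\xi)\phi-df(\xi,\vartheta)\phi\right).
\end{equation}
Write $(\cdot\,,\cdot)_E$ for the pointwise Hermitian product, complex-linear in the first slot. Then $df(0,\vartheta)=-b\re(\phi,\vartheta)_E$ for a function $b\ge0$. An element $(\zeta,\eta)$ of the cokernel decays exponentially. The section $\eta$ has boundary values in $F_i$ and satisfies
\[\nabla_s\eta-I\nabla_t\eta=-\sigma\eta+b\re(\phi,\eta)_E\,\phi.\]
The function $\gamma=(\phi,\eta)_E$ is therefore real on $\partial Z$, tends to zero at both ends, and satisfies
\[\bar\partial\gamma=(\bar\nabla\phi,\eta)_E+(\phi,\nabla_s\eta-I\nabla_t\eta)_E=b|\phi|^2\re\gamma.\]
By Lemma \ref{scalar}, $\gamma=0$.

So $(\zeta,\eta)$ still annihilates the image of \eqref{linear} when the $df$ term is dropped. Conjugating by $e^{g_\sigma}$, we see that $(\zeta,\eta')$, with $\eta'=e^{\overline{g_\sigma}}\eta$, annihilates the image under $\mathcal D$ of all compactly supported sections. Now $\|\eta'\|\|\psi\|$ is at most a constant times $\|\eta\|\|\phi\|$, which decays exponentially, and $\|\psi\|\sim c_\pm e^{-\lambda_\pm s}$. Hence $(\zeta,\eta')$ is a bounded functional for the weights $(\lambda_-+\delta,\lambda_+-\delta)$ when $\delta$ is small. It vanishes because the twisted data are regular.

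\emph{Case III: strips $w$ not contained in $U$.} Such a strip is not contained in $M$, and it meets $\operatorname{int}\tilde B\setminus U$. We use the standard regular point lemma, in its equivariant form \cite{FHS}, \cite[\S5]{KS}: for a nonstationary strip not contained in $M$, there is an open dense set of $(s,t)$ with
\[\partial_sw(s,t)\ne0,\qquad w(s,t)\notin w(\bar\R\setminus\{s\},t)\cup\iota w(\bar\R,t),\]
where $\bar\R=[-\infty,\infty]$. (The term $X$ can be removed by composing with its flow.) Near the image of such a point, invariant variations of $\tilde J_t$ are unconstrained. The usual Sard--Smale argument then makes all these strips regular, for a generic perturbation of the stated kind. Such a perturbation does not affect Cases I and II. \qed

\subsection{Confinement.}\label{confinement}
Let $\mathcal K$ be the set of parametrized strips $w$ for the unperturbed pair $(\tilde J,0)$ such that $w([0,\infty)\times[0,1])\subset U$ and $w(0,\cdot)$ meets $\partial U$. It is compact in $C^\infty_{loc}$. None of its elements lies in $M$, because strips in $M$ lie in the interior of $U$. Writing $w=(u,\phi)$ on $s\ge0$, unique continuation shows that $\phi$ has isolated zeros on $s>0$. By compactness there is $\kappa>0$ such that
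\begin{equation}\label{kappa}
\|\phi(2)\|>e^{-\kappa}\|\phi(1)\|\qquad\text{for all }w\in\mathcal K.
\end{equation}
This constant does not depend on $N$. We choose $N$ so that every window lies in $(\kappa+K_0,\infty)$.

\begin{lemma}\label{confine}
For all sufficiently small $\eps$ and perturbations of $\tilde J$, every strip in $\tilde M$ whose positive limit is a window chord lies in the interior of $U$. The same holds for solutions of \eqref{model} in $E$ which converge to chords, the positive one being a window chord.
\end{lemma}

\begin{proof}
If the first assertion fails, take counterexamples $w_\nu$ with $\eps_\nu\to0$ and $\tilde J_\nu\to\tilde J$. Translate them so that $s=0$ is the last time at which they meet $\partial U$. The fields $X_\nu$ are bounded in $C^1$ and tend to zero in $C^0$, the energies are at most $\mathcal E_0$, and there is no bubbling. So a subsequence converges in $C^1_{loc}$ to some $w\in\mathcal K$.

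On $s\ge0$ write $w_\nu=(u_\nu,\phi_\nu)$ and $w=(u,\phi)$. Put $\sigma_\nu=f_\nu(w_\nu)$ there, and $\sigma_\nu=0$ on $s<0$. These functions are uniformly bounded, and tend to zero wherever $\phi\ne0$, hence almost everywhere. By Lemma \ref{factor}(2), $\psi_\nu=e^{-g_{\sigma_\nu}}\phi_\nu$ converges locally uniformly to $\phi$.

On the other hand, $\bar\nabla\psi_\nu=0$, and $(\log\|\psi_\nu\|)'$ tends at $+\infty$ to minus an eigenvalue in a window. Lemma \ref{convex} gives $(\log\|\psi_\nu\|)'\le-\kappa$ on $s\ge1$. In the limit this contradicts \eqref{kappa}.

For the second assertion, suppose a solution in $E$ has $r=\max|\phi|\ge r_0$. Then $(u,r_0\phi/r)$ solves \eqref{model} with parameter $r_0\eps/r\le\eps$. It lies in $U$ and touches $\partial U$, contrary to the first assertion.
\end{proof}

\subsection{Comparison of trajectories.}

\begin{lemma}\label{lift}
Suppose $0<\lambda(e_\pm)<n_{x_\pm}$. Then \eqref{gauge} is a translation-equivariant bijection from the solutions of \eqref{model} in $E$ with limits $c(x_\pm,e_\pm)$ to the twisted solutions with limits $(x_\pm,e_\pm)$, taken modulo positive rescaling.
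\end{lemma}

\begin{proof}
Two solutions with the same image have the form $(u,\phi)$ and $(u,e^\gamma\phi)$, with $\gamma$ real on $\partial Z$. They have the same nowhere vanishing limits, so $\gamma\to0$ at both ends. Since $\chi$ is nonincreasing,
\[\bar\partial\gamma=f(u,e^\gamma\phi)-f(u,\phi)=q\re\gamma\]
with $q\le0$. Lemma \ref{scalar} gives $\gamma=0$.

For surjectivity, fix $(u,\psi)$ and put $\ell=\log\|\psi\|$. The set $\mathcal B=\{\sigma\in L^\infty(Z):0\le\sigma\le\max n\}$ is convex, and compact and metrizable in the weak-$*$ topology. For $a\in\R$ and $\sigma\in\mathcal B$, put
\[\phi=e^{a+g_\sigma}\psi,\qquad\rho(s)=a+\int_0^s\sigma_0+\ell(s).\]
Given $\nu>0$, determine $a$ from $\sigma$ by the condition $\rho(-\nu)=0$. By Lemma \ref{factor}(2), $\sigma\mapsto f(u,\phi)$ is then a continuous map of $\mathcal B$ to itself. It has a fixed point by the Schauder--Tychonoff theorem.

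We bound $\rho$ at this fixed point, with constants independent of $\nu$. There is $s_0$ such that on the ends $\pm s\ge s_0$ we have
\[n(u)=n_{x_\pm},\qquad 0<-\ell'<n_{x_\pm},\qquad \bigl|\log|\phi|-\rho\bigr|\le c.\]
The last bound uses $|e_\pm(t)|=1$ and Lemma \ref{factor}(1). Consider $\rho'=\sigma_0+\ell'$ on these ends. When $\rho$ is sufficiently large, $\sigma_0=0$ and so $\rho'<0$. When $\rho$ is sufficiently negative, $\sigma_0=n_{x_\pm}$ and so $\rho'>0$. On $[-s_0,s_0]$ the derivative $\rho'$ is bounded. Since $\rho(-\nu)=0$, it follows that $\rho$ is uniformly bounded on $[-\nu,\infty)$. In particular $a$ is bounded.

Let $\nu\to\infty$ along a subsequence for which $(a,\sigma)$ converges. The limit satisfies $\sigma=f(u,\phi)$, so $(u,\phi)$ solves \eqref{model} and is smooth. Moreover $|\phi|$ is bounded, and bounded away from zero on the ends. There $\phi$ is a bounded solution of a Hamiltonian Floer equation in $\C^k$. Elliptic estimates bound its derivatives and hence its action. So it has finite energy and converges at each end to a nonzero chord. By Lemma \ref{factor}(3), these chords are $c(x_\pm,e_\pm)$.
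\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
Put $\lambda=\lambda(e)$. By Lemma \ref{confine}, $dc$ counts exactly the index one solutions $(u,\phi)$ of \eqref{model} in $E$ from a chord to $c$. There are finitely many modulo translation. We compare them with the rigid twisted solutions with positive limit $(x,e)$. By \eqref{rigid} and \eqref{index}, the bijection of Lemma \ref{lift} matches index one with rigidity.

Suppose first that $u$ is nonconstant, with negative limit $y$. By \eqref{nested}, $n_y>\lambda+K$. So Lemma \ref{band} and \eqref{index} exclude the invariant point $y$ as the negative limit of $(u,\phi)$. For either kind of solution, Lemma \ref{band} puts the eigenvalue at the negative end within $K$ of $\lambda$, hence in $W_y$. Lemma \ref{lift} therefore identifies these contributions to $\Phi(dc)$ and $d_T(x,e)$.

Now suppose that $u$ is constant. The contribution to $d_T(x,e)$ is $(1+\iota)(x,e')$, as in \eqref{leading}. If $\lambda(e')<n_x$, then by \eqref{index} the possible negative limits of $(u,\phi)$ are $c(x,\pm e')$, and Lemma \ref{lift} applies again. Otherwise $(1+\iota)(x,e')=\Phi(x)$, and the only possible negative limit is $x$. It remains to show that in this case there is exactly one solution from $x$ to $c$ modulo translation.

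For such a solution, $\psi$ is a sum of modes with eigenvalues at least $\lambda$. Since $\phi\to0$ and $\sigma=n_x$ at the negative end, these eigenvalues are less than $n_x$. So $\psi$ is a positive multiple of $e^{-\lambda s}e$. Writing $c=(x,re)$, we thus have $\phi=\exp(\gamma)\,e$, where $\gamma$ is real on $\partial Z$, tends to $\log r$ at $+\infty$, and satisfies
\[\bar\partial\gamma=n_x\chi\bigl(\exp(\re\gamma)/\eps\bigr)-\lambda.\]
At $-\infty$, the function $\gamma-(n_x-\lambda)s$ tends to a real constant, which a translation makes zero. Lemma \ref{scalar}, applied to the difference of two such functions, gives uniqueness. For existence, take $\gamma$ real and independent of $t$, and solve the resulting ordinary differential equation with $\gamma(0)<\log r$.
\end{proof}

\section{Double covers of three-manifolds}\label{applications}

\subsection{Tangent and normal polarizations.}
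Two sets of polarization data are \emph{stably isomorphic} if, after adding copies of $(\C,\R,i\R)$, there is an isomorphism of the symplectic bundles which matches the Lagrangian subbundles up to homotopy.

\begin{corollary}\label{tangent}
If $\mathfrak p$ is stably isomorphic to $(TM,TL_0,TL_1)$, then
\[HF_{\Z/2}(\tilde L_0,\tilde L_1)[h^{-1}]\cong HF(L_0,L_1)\otimes\F[h,h^{-1}].\]
In particular $\dim HF(\tilde L_0,\tilde L_1)\ge\dim HF(L_0,L_1)$.
\end{corollary}

\begin{proof}
Give $M\times M$ the form $\frac12(\omega\oplus\omega)$, the Lagrangians $L_i\times L_i$, and the involution exchanging the factors. Its fixed set is $M$, with normal data $(TM,TL_0,TL_1)$. Multiply $\tilde M$ and $M\times M$ by copies of $(\C,\R,i\R)$ with the involution $-1$, so that the normal bundles become isomorphic and of positive rank. With product data, this leaves the Floer complexes unchanged. (On products, the maximum principle is applied to each factor separately.)

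A homotopy of $F_i$ is generated by a family of fibrewise quadratic functions on $E$. After cutting off, it is realized over any given compact set by an equivariant Hamiltonian isotopy of $\tilde L_i$ fixing $M$. We may therefore assume that the two sets of normal data agree over $B$. The same twisted complex then serves for both manifolds, and Theorem \ref{main} identifies their localized equivariant cohomologies.

On $M\times M$ the datum $(J_t\oplus J_t,0)$ is regular and invariant. Its complex is $A\otimes A$, where $A=CF(L_0,L_1)$. The remaining computation is standard \cite[\S2]{S}. Split $A$ as $H(A)$ plus a sum of complexes $\F\xrightarrow{1}\F$. Lemma \ref{vanish}(b) gives $\hat H(A\otimes A)=\hat H(H(A)\otimes H(A))$. For a basis $a_j$ of $H(A)$, Lemma \ref{vanish}(a) removes the elements $a_i\otimes a_j$ with $i\ne j$. What remains is $H(A)\otimes\F[h,h^{-1}]$.
\end{proof}

\subsection{Proof of Theorem \ref{covers}.}
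We use the standard symplectic description of Heegaard Floer homology \cite{P,H}, in the setting of \cite[\S10]{L}. Take an admissible genus $g$ diagram for $Y$, respectively $(Y,\mathsf K)$. Let $\Sigma$ be its surface with the basepoints removed, and $\tilde\Sigma\to\Sigma$ the induced unbranched double cover. The deck transformation acts on $\tilde M=\Sym^{2g}\tilde\Sigma$ with fixed set $M=\Sym^g\Sigma$. The fixed parts of the Heegaard tori upstairs are the Heegaard tori downstairs. The two Floer groups have the dimensions appearing in Theorem \ref{covers}; the factor two in (1) comes from the second basepoint upstairs. It suffices to verify the hypothesis of Corollary \ref{tangent}.

In both cases the cover is given by the square roots of a circle-valued function on $Y$, respectively $Y\setminus\mathsf K$. This function is null-homotopic on each attaching curve, since these curves bound discs in its domain. As $H^1(\Sigma,\mathcal O)=0$, its restriction to $\Sigma$ is homotopic to a holomorphic map to $\C^*$. Taking the square root, we obtain a holomorphic function $q:\tilde\Sigma\to\C^*$ with $q\circ\iota=-q$, null-homotopic on each lifted curve.

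The tangent space to $\tilde M$ at a divisor $\Delta$ is $H^0(\mathcal O(\Delta)|_\Delta)$. Multiplication by $q$ is thus a holomorphic automorphism of $T\tilde M$ which anticommutes with $\iota$. Along $M$ it exchanges the two eigenbundles, giving an isomorphism $TM\cong E$.

Along the Heegaard tori, this automorphism multiplies each coordinate by the value of $q$ at the corresponding point. Deform $q$ on the lifted curves of one torus, through anti-invariant functions, until it is $1$ on one lift of each curve and $-1$ on the other. This deforms $q\cdot TL_i$ to $F_i$ through totally real subbundles. Polar decomposition converts the complex isomorphism and these homotopies into a symplectic isomorphism and Lagrangian homotopies, as required. \qed

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967).
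\bibitem{AK} P. Albers and J. Kang, \emph{Rabinowitz Floer homology of negative line bundles and Floer Gysin sequence}, arXiv:2207.07179.
\bibitem{AHM} A. Alishahi, K. Hendricks and C. Y. Mak, \emph{Symmetries of symplectic Khovanov--Rozansky homology}, arXiv:2611.23437.
\bibitem{BSWX} S. Bai, E. Shelukhin, Y. Wang and G. Xu, \emph{A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.
\bibitem{BL} E. Bao and T. Lawson, \emph{Morse homology and equivariance}, arXiv:2409.04694.
\bibitem{BLM} E. Bao, T. Lawson and C. Y. Mak, \emph{Localization of Lagrangian Floer homology for $\Z_p$-actions}, arXiv:2610.14468.
\bibitem{BK} P. Biran and M. Khanevsky, \emph{A Floer--Gysin exact sequence for Lagrangian submanifolds}, arXiv:1101.0946.
\bibitem{F} A. Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988).
\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).
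\bibitem{H} K. Hendricks, \emph{A rank inequality for the knot Floer homology of double branched covers}, Algebr. Geom. Topol. 12 (2012).
\bibitem{HLS} K. Hendricks, R. Lipshitz and S. Sarkar, \emph{A flexible construction of equivariant Floer homology and applications}, J. Topol. 9 (2016).
\bibitem{KS} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).
\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.
\bibitem{L} T. Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, arXiv:1910.12119.
\bibitem{LT} R. Lipshitz and D. Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers}, arXiv:1203.2963.
\bibitem{P} T. Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proceedings of the G\"okova Geometry-Topology Conference 2007.
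\bibitem{S} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).
\bibitem{SS} P. Seidel and I. Smith, \emph{Localization for involutions in Floer cohomology}, Geom. Funct. Anal. 20 (2010).
\end{thebibliography}

\end{document}
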